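\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=4cm]{geometry}
\allowdisplaybreaks
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title{Periodic and chaotic solutions to a chemotaxis model with singular sensitivity and signal absorption}
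\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent For $n\ge2$ and every positive $\chi\ne2$, we construct smoothly bounded domains $\Om\subset\R^n$ in which the Neumann problem for
\[
\begin{cases}u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)+\kappa u-\mu u^2\\ v_t=\Delta v-uv\end{cases}
\]
has an open set of initial data whose solutions are global, classical and bounded, but do not stabilize. This holds both for $\kappa=\mu=0$ and for weak logistic sources. The density $u$ returns infinitely often to an almost homogeneous state, and in between it exceeds that state by an arbitrarily large prescribed factor. For one of these solutions $u$ and $\nabla v/v$ are periodic in time. We also construct solutions that follow any given sequence of coin tosses.
\end{abstract}

\section{Introduction}

In a closed habitat, a population that feeds on the substance guiding its motion is usually expected to end up evenly spread. We examine this expectation for the system
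\begin{equation}\label{intro}
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big)+\kappa u-\mu u^2,\qquad v_t=\Delta v-uv .
\end{equation}
Bacteria of density $u$ consume a nutrient of concentration $v$ and, following the Weber--Fechner law, climb the gradient of $\log v$. Without the logistic terms, the model goes back to Keller and Segel \cite{KS}.

If the signal is produced instead of consumed, complicated behaviour is familiar. Logistic Keller--Segel systems show irregular oscillations in simulations \cite{PH}, and their solutions can transiently exceed the carrying capacity by large factors \cite{Wexc,Lexc}. Consumption acts differently. If $\frac uv\nabla v$ is replaced by $u\nabla v$ and $\kappa=\mu=0$, then all solutions in all smoothly bounded planar domains, convex or not, converge to constants (see \cite{TW} and \cite[Theorem 2.1]{LW}).

The large time results on the Neumann problem for \eqref{intro} of which we are aware also assert convergence of $u$ to a constant. In the source-free case this holds for all data if $n=1$ \cite{TWW,LZ}. For $n=2$ and $\chi=1$, the generalized solutions of \cite{Wgen} become smooth and converge if their mass is small \cite{Wev,Black}. With a logistic source, E.~Lankeit and J.~Lankeit \cite{LL} obtained global classical solutions for $\chi<\sqrt{2/n}$ and $\mu>\frac{n-2}n$, thus for every $\mu>0$ in the plane, and they stressed the biological relevance of very small $\mu$. Convergence in planar domains, however, has been established for sufficiently strong damping only \cite{ZZ,Wang}.

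The origin of these restrictions is visible in terms of $w=-\log v$. For $\kappa=\mu=0$,
\[
\frac{d}{dt}\int_\Om\Big(u\log u+\frac\chi2|\nabla w|^2\Big)+\int_\Om\frac{|\nabla u|^2}u+\chi\int_\Om|\Delta w|^2=\chi\int_\Om|\nabla w|^2\Delta w .
\]
The right-hand side vanishes if $n=1$ and has no sign otherwise. Is this merely a defect of the method? Does at least every bounded classical solution stabilize? There is some evidence for a positive answer, since the constant states are linearly stable and there are no stationary patterns (Section \ref{sec:basic}).

We show that the answer is negative. We consider
\begin{equation}\label{sys}
\text{\eqref{intro} in }\Om\times(0,\infty),\qquad \partial_\nu u=\partial_\nu v=0\text{ on }\partial\Om,\qquad (u,v)(\cdot,0)=(u_0,v_0),
\end{equation}
for data in $\cX:=C^0(\overline\Om)\times W^{1,\infty}(\Om)$ with $u_0\ge0$ and $v_0>0$ in $\overline\Om$. We write $\kappa=\mu U$, so that $\mu=0$ gives the source-free model.

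\begin{theorem}\label{thm1}
Let $n\ge2$, $\chi\in(0,\infty)\setminus\{2\}$ and $\Lambda>2$. There are a bounded domain $\Om\subset\R^n$ with smooth boundary and numbers $U,\mu_0>0$ with the following property. For every $\mu\in[0,\mu_0]$ and $\kappa=\mu U$ there is a nonempty open set $\mathcal O\subset\cX$ of positive data for which the classical solution of \eqref{sys} is global and bounded and satisfies
\begin{equation}\label{burst}
\liminf_{t\to\infty}\|u(\cdot,t)-U\|_{L^\infty(\Om)}\le\frac U\Lambda,\qquad
\limsup_{t\to\infty}\|u(\cdot,t)\|_{L^\infty(\Om)}\ge\Lambda U .
\end{equation}
For one of these solutions there are $T_0,c>0$ such that $u(\cdot,t+T_0)=u(\cdot,t)$ and $v(\cdot,t+T_0)=c\,v(\cdot,t)$ for all $t\ge0$.

Moreover, given a smoothly bounded domain $\Om^*$ and a ball centred on $\partial\Om^*$, one can achieve that $\Om$ coincides with $\Om^*$ outside this ball and that $U|\Om|$ is as small as desired.
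\end{theorem}

\begin{remark}
The functions $(\ell^2u(\ell x,\ell^2t),v(\ell x,\ell^2t))$ solve \eqref{intro} with $\ell^2\kappa$ in place of $\kappa$. After a dilation of $\Om$, every pair $\kappa>0$, $\mu\in(0,\mu_0]$ is therefore covered. For $n=2$ this includes every $\chi$ admitted in \cite{LL}, and shows that convergence does require a condition on the damping. Likewise, the smallness condition on the mass in \cite{Wev,Black} can neither be omitted from the convergence statements nor be made independent of the domain.
\end{remark}

The second result shows that the dynamics can be much more irregular.

\begin{theorem}\label{thm2}
Let $n\ge2$ and $\chi\in(0,\infty)\setminus\{2\}$. There are a smoothly bounded domain $\Om\subset\R^n$, subdomains $D,D',D''$ and positive numbers $U,\mu_0,\delta_0,T_1,T_2$ with the following property. Let $\mu\in[0,\mu_0]$, $\kappa=\mu U$, and let $(\varsigma_k)_{k\ge0}$ be any sequence in $\{-1,1\}$. Then there are a global bounded classical solution of \eqref{sys} and times $0=t_0<t_1<\dots$ with $T_1\le t_{k+1}-t_k\le T_2$ such that
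\[
X_1(t):=\frac1{|D|}\int_Du(\cdot,t)-U,\qquad X_2(t):=\log\frac{|D''|\int_{D'}v(\cdot,t)}{|D'|\int_{D''}v(\cdot,t)}
\]
satisfy, for every $k$,
\[
(-1)^kX_1(t_k)>\delta_0,\qquad \varsigma_kX_2(t)>\delta_0\quad\text{whenever }t\in[t_k,t_{k+1}]\text{ and }|X_1(t)|\le\delta_0 .
\]
\end{theorem}

Thus the curve $(X_1,X_2)$ travels back and forth between the right and the left half-plane. For each passage separately we may prescribe whether it runs above or below the origin.

\begin{remark}
Our domains contain thin channels. Convex domains remain open, and so does the value $\chi=2$ (see Remark \ref{rem2}). We do not claim that the periodic solution attracts all of $\mathcal O$, or that the solutions of Theorem \ref{thm2} fill an open set.
\end{remark}

The mechanism is the following. A chamber connected to a large reservoir behaves like a weakly damped oscillator: a surplus of cells depletes the nutrient there, the cells leave, and they overshoot. While cells flow, the connection itself stores some of them. If it is shaped like a ratchet, the stored amount depends on the direction of the flow. This effect is of fifth order only, but it accumulates along the connection, whereas the ordinary damping does not. A long ratchet therefore feeds the oscillation.

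After some preliminaries in Section \ref{sec:basic}, we reduce \eqref{sys} in domains made of chambers and channels to ordinary differential equations in Section \ref{sec:ode}, with the proof given in Appendix \ref{app}. The use of such domains goes back to Matano \cite{Mat}, and reductions for semilinear systems are due to Hale and Vegas \cite{HV}, Morita \cite{Mor}, and Morita and Jimbo \cite{MJ}. Here the taxis term survives inside the channels and leads to a nonlinear flux law. In Section \ref{sec:ratchet} we use this law to build the ratchet. Section \ref{sec:osc} turns it into an oscillator by a Pontryagin--Melnikov argument (cf.\ \cite[Ch.~4]{GH}), and Section \ref{sec:main} proves Theorem \ref{thm1}. In Section \ref{sec:chaos} the oscillator drives one more chamber, which moves like the particle in the Fermi--Ulam model \cite{LiLi}. Theorem \ref{thm2} then follows by stretching of paths, as in \cite{KY,PZ}.

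\section{Local existence and basic properties}\label{sec:basic}

We use the following standard facts.

\begin{lemma}\label{loc}
Problem \eqref{sys} has a unique maximal classical solution, with $u\ge0$ and $v>0$, and it can be continued as long as $u$ is bounded. Let $0<t'<T$. Bounds for $u$, $v$, $1/v$ on $\Om\times[0,T]$ imply a bound for $(u,v)$ in $C^{2+\theta,1+\theta/2}(\overline\Om\times[t',T])$ for some $\theta>0$. Existence on $[0,T]$ persists under small perturbations of the data in $\cX$, and the solution depends continuously on the data in the norm of $C^0([t',T];C^2(\overline\Om))$.
\end{lemma}
\begin{proof}
For existence and uniqueness see \cite[Theorem 2.2]{LL}, whose proof also applies if $\kappa=\mu=0$. If $u\le M$, then $e^{-Mt}\min v_0\le v\le\max v_0$, and heat semigroup estimates bound $\nabla v$. This gives the continuation property and, by H\"older and Schauder estimates \cite{LSU}, the higher bounds. Gronwall's lemma in the variation-of-constants formulas gives continuous dependence in $C^0\times W^{1,q}$, $n<q<\infty$, and interpolation gives the rest.
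\end{proof}

Multiplying $v$ by a positive constant preserves solutions. The pair $(u,w)$ solves
\[
u_t=\Delta u+\chi\nabla\cdot(u\nabla w)+\mu u(U-u),\qquad w_t=\Delta w-|\nabla w|^2+u .
\]
On a Neumann eigenfunction with eigenvalue $k>0$, the linearization at $(U,Ut)$ has trace $-2k-\kappa<0$ and determinant $k(k+\kappa)+\chi Uk>0$. Hence there is no Turing or Hopf instability. The next observation is not needed later, but it explains why we look for time-dependent patterns.

\begin{lemma}
If $u=u(x)>0$ and $w=\theta t+\omega(x)$ form a classical solution, then $u$ is constant.
\end{lemma}
\begin{proof}
The function $\rho=ue^{\chi\omega}$ solves $\nabla\cdot(e^{-\chi\omega}\nabla\rho)=\mu u(u-U)$. We have $u\le\theta$ at a minimum point of $\omega$ and $u\ge\theta$ at a maximum point. If $\mu=0$, then $\rho$ is constant, so $\max u\le\theta\le\min u$. If $\mu>0$, then $u\ge U$ at a minimum point of $\rho$, and all the more at one of $\omega$. Thus $\theta\ge U$, and integrating both equations gives
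$\int|\nabla\omega|^2\le\int(u-U)=-\frac1U\int(u-U)^2$.
\end{proof}

From now on we take $U=h$ with a small $h>0$ and work with the Neumann problem for
\begin{equation}\label{sysh}
u_t=\tfrac1h\nabla\cdot\big(\nabla u-\chi\tfrac uv\nabla v\big)+\mu u(1-u),\qquad v_t=\tfrac1h\Delta v-uv .
\end{equation}
If $(u,v)$ solves \eqref{sysh}, then $(hu(x,ht),v(x,ht))$ solves \eqref{intro} with $\kappa=\mu h$.

\section{A system of ordinary differential equations}\label{sec:ode}

The flux through a channel will be expressed through
\[
B(s):=\Big(\int_0^1\big(1+(e^s-1)x\big)^{-\chi}dx\Big)^{-1},\qquad G(s):=B(s)-B(-s),\qquad\Gamma_0(s):=\int_0^sG .
\]

\begin{lemma}\label{B}
The function $B$ is analytic, with $B'>0$, $B(-s)=e^{-\chi s}B(s)$, $0<B(s)\le e^{\chi|s|}$ and
\begin{equation}\label{taylor}
B(s)=1+\tfrac\chi2s+\tfrac{\chi(\chi+1)}{12}s^2+\tfrac{\chi^2}{24}s^3+O(s^4).
\end{equation}
There is $\alpha\in(0,1]$ such that $G'\ge\alpha G$ and $G\ge\alpha\Gamma_0$ on $(0,\infty)$.
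\end{lemma}
\begin{proof}
The first properties can be read off from the integral. Evaluating it gives
\[
B(s)=e^{\chi s/2}\,\frac{(1-\chi)\sinh(s/2)}{\sinh((1-\chi)s/2)},
\]
understood as a limit if $\chi=1$. This yields \eqref{taylor} and $B'/B\to\min\{1,\chi\}$ as $s\to\infty$. Hence $B'\ge\alpha B$ on $[0,\infty)$ for some $\alpha\in(0,1]$. Since $G=(1-e^{-\chi s})B$, we get $G'\ge\alpha G$, and integration gives the last claim.
\end{proof}

A \emph{network} is a finite connected graph with volumes $V_i>0$ at its nodes and conductances $c_{ij}=c_{ji}>0$ on its edges. We put $c_{ij}=0$ for all other pairs. Its equations are
\begin{equation}\label{net}
\begin{aligned}
V_i\dot\su_i&=-\sum\nolimits_jJ_{ij}+\mu V_i\su_i(1-\su_i),& J_{ij}&:=c_{ij}\big(B(\sw_i-\sw_j)\su_i-B(\sw_j-\sw_i)\su_j\big),\\
V_i\dot\sw_i&=V_i\su_i-K_i,& K_i&:=\sum\nolimits_jc_{ij}(e^{\sw_i-\sw_j}-1).
\end{aligned}
\end{equation}
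For $\sv_i=e^{-\sw_i}$ the second line reads $V_i\dot\sv_i=\sum_jc_{ij}(\sv_j-\sv_i)-V_i\su_i\sv_i$. Solutions with $\su_i(0)\ge0$ are global, because the $\su_i$ remain nonnegative and $\sum V_i\su_i$ grows at most exponentially.

A \emph{realization} of the network consists of smoothly bounded domains $D_i\subset\R^n$ with disjoint closures and $|D_i|=V_i$, together with one straight segment for each edge $ij$. This segment joins $\partial D_i$ to $\partial D_j$ and meets both orthogonally, at points near which they are flat. The segments are pairwise disjoint and have no other points in $\bigcup\overline{D_i}$.

We thicken each segment, of length $\ell$ say, to a circular cylinder whose cross-section has measure $hc_{ij}\ell$ and radius $\varrho$. At both ends we smooth the boundary by adding the $\varrho$-fold dilate of one fixed rotationally symmetric collar, which lies in a ball of radius $2$ about the end point. For small $h$ this produces a smoothly bounded domain $\Om^h$ with $|\Om^h\setminus\bigcup D_i|=O(h)$.

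We write $\mean\varphi i$ and $\overline\varphi$ for the means of $\varphi$ over $D_i$ and $\Om^h$. We let $\cA:=-\frac1h\Delta$ with Neumann conditions, and
\begin{gather*}
\cE(\varphi):=\frac1h\int_{\Om^h}|\nabla\varphi|^2,\qquad [\varphi]:=\big\|\cA e^{-t\cA}\varphi\big\|_{L^{n+2}(\Om^h\times(0,1))},\\
\cB_L:=\big\{(u_0,v_0)\in\cX:\ 0\le u_0\le L,\ \tfrac1L\le v_0\le L,\ [v_0]\le L\big\}.
\end{gather*}
The set $\cB_L$ is convex, and it is closed by Fatou's lemma. On the domain of $\cA$ we have $[\varphi]\le\|\cA\varphi\|_{L^{n+2}}$.

We also fix cut-off functions $\zeta_i$ with values in $[0,1]$. The function $\zeta_i$ equals $1$ in $D_i$ and vanishes outside $D_i$ and the adjacent channels. In these channels it is a fixed smooth function of the axial variable, constant near both ends. Then $\cE(\zeta_i)\le C$ independently of $h$.

\begin{theorem}[Approximation by the network]\label{approx}
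Fix a realization, $L,T>1$ and $\delta>0$. For all sufficiently small $h$, all $\mu\in[0,1]$ and all data in $\cB_L$, the solution of \eqref{sysh} in $\Om^h$ exists on $[0,T]$. If $(\su_i,\sw_i)$ solves \eqref{net} with $\su_i(0)=\mean{u_0}i$ and $\sv_i(0)=\mean{v_0}i$, then
\begin{enumerate}[(a)]
\item $|\mean ui-\su_i|+|\mean vi-\sv_i|\le\delta$ on $[0,T]$;
\item $\int_0^T\big|\int_{\Om^h}(u-1)^2-\sum_iV_i(\su_i-1)^2\big|\,dt\le\delta$;
\item $\min_i\sv_i-\delta\le v\le\max_i\sv_i+\delta$ and $\min_i\su_i\sv_i^{-\chi}-\delta\le uv^{-\chi}\le\max_i\su_i\sv_i^{-\chi}+\delta$ in $\Om^h\times[1,T]$;
\item $\sup_{\Om^h\times(0,T)}u\ge2^{-1-\chi}\max_{[0,T]}\su_iB(\sw_i-\sw_j)-\delta$ for every edge $ij$;
\item $[v(\cdot,t)]\le C(n)\|(1+u)v\|_{L^{n+2}(\Om^h\times(t-1,t))}$ for $t\in[1,T]$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

\section{A ratchet}\label{sec:ratchet}

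From now on $\chi\ne2$. In this and the next section we consider \emph{ideal} networks, in which $\mu=0$ and node $0$ has infinite volume, with $\su_0\equiv1$ and $\sw_0=t$. For $\phi_i:=\sw_i-\sw_0$, $i\neq0$, the equations \eqref{net} become
\begin{equation}\label{second}
\su_i=1+\dot\phi_i+\frac{K_i}{V_i},\qquad V_i\ddot\phi_i+F_i=0,\qquad F_i:=\dot K_i+\sum\nolimits_jJ_{ij}.
\end{equation}
Inserting the first relation into $J_{ij}$, we obtain $F=\cT(\phi)+\cD(\phi)\dot\phi$ with an analytic vector $\cT$ and an analytic matrix $\cD$. The volumes enter $F$ only through $\cT$, which is affine in the numbers $1/V_i$. We call an equilibrium \emph{stable} if all eigenvalues of its linearization have negative real part.

Our network has the following parts.
\begin{itemize}
\item Nodes $1,\dots,m-1$ have volume $W$, and node $m$ has volume $\eps^{-2}$.
\item For $k=1,\dots,m$, nodes $k-1$ and $k$ are connected by a \emph{link}. This is an auxiliary node of volume $1/r$, joined to $k$ with conductance $1/r$ and to $k-1$ with conductance $1$. If $\chi>2$, the two conductances are interchanged.
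\item One further edge, of conductance $c_*:=e^{-\alpha m/8}$, joins $0$ and $m$. It will limit the amplitude.
\end{itemize}
The parameters are chosen in the order $r,m,W,\eps$.

We begin with a single link, and denote its nodes $k-1$, auxiliary, $k$ by $-,\circ,+$. We set $1/V_\pm=0$, and $F_\pm,K_\pm$ denote the contributions of its two edges only. Let $s_1:=\frac{\alpha}{16(1+\chi)}$.

\begin{lemma}\label{link}
There are $r>0$ and analytic functions $j,j_\theta,d,S$ on $[-1,1]$, with $j(0)=0$, $j'>0$ and $d>0$, such that the following holds.
\begin{enumerate}[(i)]
\item If $\phi_\pm$ are held fixed with $s=\phi_+-\phi_-\in[-1,1]$, then $\phi_\circ$ has a stable equilibrium, at which $F_\pm=\pm j(s)$. It depends analytically on $\phi_\pm$ and equals $\phi_\pm$ if $s=0$.
\item Linearize at this state, insert perturbations $y_ie^{\lambda t}$, and eliminate $y_\circ$ by its equation. As $\lambda\to0$, the amplitude of the perturbation of $F_\pm$ is
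\[
\pm\Big((j'+\lambda d)(y_+-y_-)+\frac\lambda2j_\theta\,(y_++y_-)\Big)+\frac\lambda2S'\,(y_+-y_-)+O(\lambda^2).
\]
\item With $\Gamma(s):=\int_0^sj$ and $\psi:=j_\theta+S'$, there is $e_1\in(0,\min\Gamma(\pm s_1))$ such that
\[
\int_{-1}^1\psi\sqrt{(e_1-\Gamma)_+}\,ds<0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We first let the edge of conductance $1/r$ end at $+$, whatever the value of $\chi$. With $\phi_\circ=\phi_+-rx$ we have $\su_\pm=1+\dot\phi_\pm$, $\su_\circ=\su_++r(K_\circ-\dot x)$ and
\begin{gather*}
K_+=\frac{e^{rx}-1}r,\qquad K_\circ=\frac{e^{-rx}-1}r+e^{s-rx}-1,\qquad K_-=e^{rx-s}-1,\\
J_{+\circ}=\su_+\frac{G(rx)}r+B(-rx)(\dot x-K_\circ),\qquad J_{\circ-}=B(s-rx)\su_\circ-B(rx-s)\su_-,\\
F_+=\dot K_++J_{+\circ},\qquad F_\circ=\dot K_\circ-J_{+\circ}+J_{\circ-},\qquad F_-=\dot K_--J_{\circ-}.
\end{gather*}
All these expressions extend analytically to $r=0$.

(i) For fixed ends the equation of $\circ$ is $\ddot x=F_\circ$. At $r=0$ it reads
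\[
\ddot x+2\dot x+(1+\chi)x=e^s-1+G(s),
\]
and there $j=G$. So (i), $j(0)=0$ and $j'>0$ hold for small $r$.

(ii) Let all three nodes move with the same velocity $\dot\phi=\theta-1$, where $\theta$ is near $1$. Then $F_\circ=0$ determines $x$, and we denote the common value of $J_{+\circ}$ and $J_{\circ-}$ by $j(s,\theta)$. Let $j_\theta:=\partial_\theta j(\cdot,1)$, and let $S(s)$ be the value of $K_++K_\circ+K_-$ at the equilibrium from (i).

We have $F_++F_\circ+F_-=\frac d{dt}(K_++K_\circ+K_-)$, and the perturbation of $F_\circ=-\ddot\phi_\circ/r$ is $O(\lambda^2)$. This gives the asserted formula for $F_++F_-$. For $\frac12(F_+-F_-)$, the term of order zero is $j'(y_+-y_-)$. The coefficient of $\lambda$ is a linear form in $(y_+,y_-)$. Its value at $(1,1)$ is the response to a common velocity, that is, $j_\theta$. The remaining part defines $d$.

Up to order $\lambda$ the elimination only uses $F_\circ=0$, so $d$ is analytic in $(r,s)$ up to $r=0$. There $j_\theta=G$, $S=2\cosh s-2$ and
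\[
F_-=-e^{-s}\dot s-B(s)(1+\dot\phi_+)+B(-s)(1+\dot\phi_-).
\]
Comparison gives $d=\frac12(B(s)+B(-s))+\cosh s$ at $r=0$. Thus $d>0$ for small $r$.

(iii) We expand to first order in $r$. Put $\beta:=\frac{2-\chi}{12}$, $g:=G/\chi$ and $f:=e^s-1-g$. By \eqref{taylor},
\begin{equation}\label{exp}
f=\tfrac12s^2+\beta s^3+O(s^4),\quad B-g'=\tfrac\chi2s-\chi\beta s^2+O(s^3),\quad g-\sinh s=-\beta s^3+O(s^5).
\end{equation}
For a common velocity and $r=0$, the equation $F_\circ=0$ is $\chi\theta x-K_\circ=\chi\theta g$, with $K_\circ=e^s-1-x$. Hence
\[
x=g+\frac f{1+\chi\theta},\qquad K_\circ=\frac{\chi\theta f}{1+\chi\theta}.
\]
For general $r$,
\[
j(s,\theta)=\theta G(s-rx)+rK_\circ B(s-rx),\qquad S=\frac{2\cosh(rx)-2}r+2\cosh(s-rx)-2 .
\]
At $r=0$, with $\theta=1$ in the second formula, we obtain
\[
\partial_rj=-\chi\theta gg'+\frac{\chi\theta}{1+\chi\theta}f\,(B-g'),\qquad \partial_rS=(x-\sinh s)^2-\sinh^2s .
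\]
By \eqref{exp},
\[
f\,(B-g')=\tfrac\chi4s^3+O(s^5),\qquad x-\sinh s=\frac{\frac12s^2-\chi\beta s^3}{1+\chi}+O(s^4).
\]
Since $gg'$ is odd, the even parts of $\partial_rj$ and $\partial_rj_\theta$ are $O(s^6)$. Therefore
\begin{equation}\label{asym}
(\partial_r\Gamma)_{\rm odd}=O(s^7),\qquad(\partial_r\psi)_{\rm even}=-\frac{5\chi\beta}{(1+\chi)^2}s^4+O(s^6).
\end{equation}

Let $I(r)$ be the integral in (iii). For small $e_1>0$ it is differentiable near $r=0$, because $e_1$ is a regular value of $\Gamma$. At $r=0$ the function $\Gamma=\Gamma_0$ is even and $\psi=G+2\sinh$ is odd. Thus $I(0)=0$, and by \eqref{asym}
\[
I'(0)=\int_{\{\Gamma_0<e_1\}}\Big(\partial_r\psi\,\sqrt{e_1-\Gamma_0}-\frac{\psi\,\partial_r\Gamma}{2\sqrt{e_1-\Gamma_0}}\Big)ds=-c\beta e_1^3+O(e_1^4)
\]
with $c=c(\chi)>0$. We fix a small $e_1$ and then a small $r$. Then $I(r)$ has the sign of $\chi-2$, which settles the case $\chi<2$.

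Reversing the link replaces $(j,j_\theta,d,S)(s)$ by $(-j,-j_\theta,d,S)(-s)$. This preserves (i) and (ii) and changes the sign of $I$, which settles the case $\chi>2$.
\end{proof}

\begin{remark}\label{rem2}
The vanishing of $\beta$ at $\chi=2$ reflects a symmetry. For $\chi=2$ and $u=v\tilde v$ the cell flux is $\tilde v\nabla v-v\nabla\tilde v$. In a steady flow, $v$ and $\tilde v$ therefore solve the same elliptic equation, and interchanging them reverses the flow without changing $u$.
\end{remark}

We turn to the whole network. We write $\sigma:=\phi_m$ and collect the other $2m-1$ unknowns, the \emph{inner} ones, in $\xi$. In the next lemma $\cT$ is taken with $1/V_m=0$.

\begin{lemma}\label{chain}
There is $c_1>0$ such that for every large $m$ one can choose $W$ with the following properties.
\begin{enumerate}[(i)]
\item For fixed $\sigma\in[-m,m]$ the inner equations have a stable equilibrium $\xi_0(\sigma)$, analytic in $\sigma$, with $\xi_0(0)=0$.
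\item Define $\Pi$, $\xi_1$ and $R$ by
\begin{equation}\label{R}
\Pi(0)=0,\qquad\Pi'(\sigma)=\cT_m(\xi_0(\sigma),\sigma),\qquad \cT'\binom{\xi_1}0+\cD\binom{\xi_0'}1=\binom0R,
\end{equation}
where the matrices are evaluated at $(\xi_0(\sigma),\sigma)$. Then $\Pi'(0)=0$ and $\Pi''>0$, and
\[
\cM(E):=\int_{-m}^mR\sqrt{(E-\Pi)_+}\,d\sigma
\]
has an isolated zero $E_*\in(\Pi(c_1m),\min\Pi(\pm m))$ at which it changes from negative to positive.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $1/W=0$ an equilibrium is given by $\phi_k=ks$, $s=\sigma/m$, with the auxiliary nodes as in Lemma \ref{link}. Eliminating these nodes from the inner block of $\cT'$ leaves $j'(s)A$. Here $A$ is the tridiagonal matrix of size $m-1$ with entries $-1,2,-1$, whose eigenvalues $a_k$ are positive and simple. The implicit function theorem provides $\xi_0$ for large $W$, and $\cT'$ and $\cD$ change by $O(1/W)$.

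In the characteristic determinant of the inner equations, divide the rows of nodes $1,\dots,m-1$ by $W$. As $W\to\infty$, we see that $2m$ eigenvalues tend to the stable ones of Lemma \ref{link}(i). To find the other $2(m-1)$, put $\lambda=W^{-1/2}\hat\lambda$ and eliminate the auxiliary nodes. By Lemma \ref{link}(ii) this leaves the matrix
\[
\hat\lambda^2+j'A+W^{-1/2}\hat\lambda\,(dA+\tilde A)+O(1/W),\qquad(\tilde Ay)_k=\tfrac12(S'-j_\theta)(y_{k+1}-y_{k-1}).
\]
Since $\tilde A$ is real and antisymmetric, first order perturbation of the simple roots gives
\[
\hat\lambda=\pm i\sqrt{j'a_k}-\tfrac12d\,a_kW^{-1/2}+O(1/W),
\]
uniformly in $\sigma$. This proves stability for large $W$.

(ii) We first take $1/W=0$. By \eqref{R}, eliminating all inner unknowns from $\cT'+\lambda\cD$ leaves $\Pi''+\lambda R+O(\lambda^2)$. We compute this modulo $\lambda^2$, with $y_0=0$, $y_m=1$ and hence $y_k=k/m+O(\lambda)$. Let
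\[
Q_k:=(j'+\lambda d)(y_k-y_{k-1})+\tfrac\lambda2j_\theta(y_k+y_{k-1}).
\]
The mean of $Q_1,\dots,Q_m$ is $(j'+\lambda d)/m+\frac\lambda2j_\theta$. The equation of node $k$ says that $Q_{k+1}-Q_k=\lambda S'/m$. So the last link contributes
\[
Q_m+\frac{\lambda S'}{2m}=\frac{j'+\lambda d}m+\frac\lambda2(j_\theta+S')
\]
at node $m$. The direct edge adds $c_*(G(\sigma)+(e^\sigma+B(\sigma))\dot\sigma)$ to $F_m$. Altogether,
\begin{equation}\label{PiR}
\Pi(\sigma)=m\Gamma\big(\tfrac\sigma m\big)+c_*\Gamma_0(\sigma),\qquad
R(\sigma)=\tfrac12\psi\big(\tfrac\sigma m\big)+\tfrac1md\big(\tfrac\sigma m\big)+c_*\big(e^\sigma+B(\sigma)\big).
\end{equation}
In particular $\Pi''>0$.

For $|\sigma|\le ms_1$, the terms containing $c_*$ tend to zero uniformly as $m\to\infty$. With $E_1:=me_1$, Lemma \ref{link}(iii) therefore gives
\[
m^{-3/2}\cM(E_1)\to\tfrac12\int\psi\sqrt{(e_1-\Gamma)_+}<0 .
\]
If $c_1\in(0,s_1)$ satisfies $\Gamma(c_1)<e_1$, then also $\Pi(c_1m)<E_1$ for large $m$.

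Next let $E_2:=c_*\Gamma_0(m/2)$, which is less than $\min\Pi(\pm m)$. Lemma \ref{B} gives $\Gamma_0(m/2)\ge e^{\alpha m/4}\Gamma_0(m/4)$. Hence $E_2$ grows exponentially in $m$, and $\Pi\le E_2/2$ on $[0,m/4]$ for large $m$. Since $R\ge c_*e^\sigma-C$ with $C$ independent of $m$,
\[
\cM(E_2)\ge\sqrt{E_2}\,\big(2^{-1/2}c_*(e^{m/4}-1)-2Cm\big)>0 .
\]

For fixed large $m$, all these strict inequalities persist for large $W$. The substitution $\Pi(\sigma)=Ex^2$ shows that $\cM$ is analytic on $[E_1,E_2]$. So it has finitely many zeros there, and one of them is as required.
\end{proof}

\section{Oscillations in the ideal network}\label{sec:osc}

We fix $m$ and $W$ as in Lemma \ref{chain} and put $p_*:=\sqrt{2E_*}$. Let $p_1<p_*<p_2$ be so close to $p_*$ that $\cM(p_1^2/2)<0<\cM(p_2^2/2)$. We describe states by $z=(\su_i,e^{-\phi_i})_{i\ne0}$ and denote the flow of the ideal network by $\Phi_t$. It is global for positive states, because $e^{-\phi_i}$, and with it the inflow from node $0$, is bounded on bounded time intervals.

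Let $\cK$ be the box given by
\[
|e^{-\sigma}-1|\le\eps,\qquad p_1\le\frac{\su_m-1}\eps\le p_2,\qquad |\su_i-1|,\ |e^{-\phi_i}-1|\le\sqrt\eps\quad\text{for inner }i .
\]
For $z\in\cK$ let $\hat\sigma$ be the periodic solution of
\begin{equation}\label{ham}
\hat\sigma''=-\Pi'(\hat\sigma),\qquad\hat\sigma(0)=0,\qquad\hat\sigma'(0)=p^0:=(\su_m-1)/\eps .
\end{equation}

\begin{lemma}\label{return}
Let $N\in\mathbb N$. For small $\eps$ there is a continuous function $t^*\colon\cK\to[2,\infty)$ such that $\Phi_{t^*(z)}z\in\operatorname{int}\cK$ for all $z\in\cK$. As $\eps\to0$, uniformly in $z$, the number $\eps t^*(z)$ differs by $o(1)$ from $N$ periods of $\hat\sigma$, and
\[
\Big(\sigma(t),\frac{\su_m(t)-1}\eps\Big)=\big(\hat\sigma(\eps t),\hat\sigma'(\eps t)\big)+o(1)\qquad\text{for }0\le t\le t^*(z).
\]
\end{lemma}
\begin{proof}
It suffices to treat $N=1$ and to iterate. Put $p:=\dot\sigma/\eps$ and
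\[
Y=(Y_1,Y_2):=\big(\xi-\xi_0(\sigma)-\eps p\,\xi_1(\sigma),\ \dot\xi-\eps p\,\xi_0'(\sigma)\big).
\]
By \eqref{second}, initially $Y=O(\sqrt\eps)$, $\sigma=O(\eps)$ and $p=p^0-\eps K_m=p^0+o(\eps)$. As long as $|\sigma|\le m$, $|p|\le2p_2$ and $|Y|\le1$, Taylor's formula and \eqref{R} give
\[
F=\binom0{\Pi'+\eps Rp}+\cT'\binom{Y_1}0+\cD\binom{Y_2}0+O(\eps^2+|Y|^2).
\]
Consequently
\begin{equation}\label{slow}
\dot\sigma=\eps p,\qquad\dot p=-\eps\big(\Pi'+\eps Rp+O(|Y|+\eps^2)\big),\qquad\dot Y=\mathcal L(\sigma)Y+O(\eps^2+|Y|^2),
\end{equation}
where $\mathcal L(\sigma)$ is the stable matrix from Lemma \ref{chain}(i).

Let $\mathcal Q(\sigma)$ be the positive definite solution of $\mathcal L^T\mathcal Q+\mathcal Q\mathcal L=-I$. It is smooth in $\sigma$, so that
\[
\tfrac d{dt}(Y^T\mathcal QY)\le-|Y|^2+C(\eps+|Y|)|Y|^2+C\eps^2|Y| .
\]
Hence $|Y(t)|\le C(\sqrt\eps\,e^{-ct}+\eps^2)$. By \eqref{slow} and Gronwall's lemma, $(\sigma,p)$ stays within $o(1)$ of $(\hat\sigma,\hat\sigma')(\eps t)$ for bounded $\eps t$. In particular, the three bounds assumed above remain valid.

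Near the end of the first period, $\sigma$ has exactly one zero $t^*$. It is transversal and thus depends continuously on $z$. For $H:=\frac12p^2+\Pi(\sigma)$, \eqref{slow} gives $\dot H=-\eps^2Rp^2+O(\eps|Y|+\eps^3)$, whence
\[
H(t^*)-H(0)=-2\sqrt2\,\eps\,\cM\big(\tfrac12(p^0)^2\big)+o(\eps).
\]
At time $t^*$ we have $\sigma=0$ and $\xi,\dot\xi=O(\eps)$. So all inner coordinates of the state are $1+O(\eps)$, and
\[
\frac{\su_m(t^*)-1}\eps=p^0-\frac{2\sqrt2\,\eps}{p^0}\cM\big(\tfrac12(p^0)^2\big)+o(\eps).
\]
By the signs of $\cM$ at $p_1^2/2$ and $p_2^2/2$, this lies in $(p_1,p_2)$ for all $p^0\in[p_1,p_2]$ if $\eps$ is small.
\end{proof}

\section{Persistent oscillations of classical solutions}\label{sec:main}

We now return to \eqref{sysh}. With a view to Section \ref{sec:chaos}, we allow the ideal network to carry one more node $*$, the \emph{passenger}. It is attached to node $m$, does not act on the other nodes, and for some $\gamma>0$ obeys
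\begin{equation}\label{pass}
\dot\phi_*=\su_*-1-\gamma(e^{\phi_*-\sigma}-1),\qquad\dot\su_*=-\gamma\big(B(\phi_*-\sigma)\su_*-B(\sigma-\phi_*)\su_m\big).
\end{equation}
The flow, still called $\Phi_t$, remains global for positive states.

Let $Z$ be a compact set of positive states, let $t^*\colon Z\to[2,\infty)$ be continuous, and put $T:=1+\max t^*$. For functions on $\Om^h$ we define
\begin{gather*}
z(u,v):=\big(\mean ui,\mean vi/\mean v0\big)_{i\ne0},\\
\cC(Z):=\big\{(u_0,v_0)\in\cB_L:\ \mean{v_0}0=1,\ |\overline{u_0}-1|\le\eta,\ z(u_0,v_0)\in Z\big\}.
\end{gather*}
The return map $\cP$ assigns to $(u_0,v_0)\in\cC(Z)$ the pair $(u,v/\mean v0)$ at time $t^*(z(u_0,v_0))$.

\begin{lemma}\label{transfer}
Let $\delta>0$, and let $\Om^*$ and a ball be given as in Theorem \ref{thm1}. There are $\eta,\mu_0,L_0>0$ and domains $\Om^h$, equal to $\Om^*$ outside the ball, such that the following holds for every $L\ge L_0$ and all sufficiently small $h$. Let $\mu\in[0,\mu_0]$, $(u_0,v_0)\in\cC(Z)$ and $z=z(u_0,v_0)$, and let $\su_i,\phi_i$ belong to the ideal solution $\Phi_tz$. Then:
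\begin{enumerate}[(i)]
\item The solution exists on $[0,T]$ and satisfies $|z(u,v)-\Phi_tz|\le\delta$ there. For $t\in[1,T]$ we have $u,v,1/v\le L$.
\item We have $\sup_{\Om^h\times(0,T)}u\ge2^{-1-\chi}\max_{[0,T]}\su_mB(\sigma)-\delta$, and for $t\in[1,T]$
\[
\min_{i,j}\su_ie^{\chi(\phi_i-\phi_j)}-\delta\le u\le\max_{i,j}\su_ie^{\chi(\phi_i-\phi_j)}+\delta .
\]
\item We have $\cP(u_0,v_0)\in\cB_{L/2}$ and $|\overline u(t^*)-1|\le\eta$. The last inequality is strict if $\mu>0$.
\end{enumerate}
Moreover, $\cP\colon\cC(Z)\to\cX$ is continuous and has relatively compact image.
\end{lemma}
\begin{proof}
Give node $0$ a finite volume $V_0$. Give the passenger, if present, the volume $1/V_0$ and the conductance $\gamma/V_0$. In the variables $(\su_0,z)$, system \eqref{net} depends smoothly on $(1/V_0,\mu)$. It reduces to the ideal system for $1/V_0=\mu=0$ and $\su_0=1$. Also, $|\su_0-1|$ is nonincreasing if $1/V_0=0$.

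Consider the solutions with $z(0)\in Z$, $|\su_0(0)-1|\le2\eta$ and $\mu\le\mu_0$. Choose first $\eta\le\frac1{32}$ and $\mu_0\le1/T$ small, and then $V_0$ large. Then on $[0,T]$ these solutions are as close to the ideal ones as we wish, and
\begin{equation}\label{var}
\sum V_i(\su_i-1)^2\le\tfrac\eta4\sum V_i .
\end{equation}

Multiplying all volumes and conductances by a common factor does not change \eqref{net}. The graph is a cycle with at most one pendant edge. We draw it inside the ball, with node $0$ on $\partial\Om^*$ and everything else outside $\overline{\Om^*}$, using smooth arcs with straight middle pieces. Let $D_0$ be $\Om^*$ together with two thin arms reaching the adjacent straight pieces. The other $D_i$ are thin neighbourhoods of the remaining parts of the drawing. Their required volumes $V_i|D_0|/V_0$ can be attained, because they are arbitrarily small for large $V_0$. This fixes a realization.

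For large $V_0$ and small $h$, data in $\cC(Z)$ satisfy $|\mean{u_0}0-1|\le2\eta$. Theorem \ref{approx}(a), (c), (d), applied with a sufficiently small tolerance, now gives (ii) and the first part of (i). By (c), the functions $u,v,1/v$ are bounded on $[1,T]$ by a constant independent of $L$ and $h$. By (e), so is $[v(\cdot,t^*)]$. This determines $L_0$.

Integration of the first equation gives $\frac d{dt}(1-\overline u)=-\mu(1-\overline u)+\mu\overline{(u-1)^2}$. By \eqref{var} and (b), $\int_0^{t^*}\overline{(u-1)^2}\le\eta t^*/2$. Hence
\[
-\eta e^{-\mu t^*}\le1-\overline u(t^*)\le\eta\big(e^{-\mu t^*}+\tfrac12\mu t^*\big).
\]
Since $e^{-x}+x/2<1$ for $0<x\le1$, (iii) follows. The last assertion follows from (i) and Lemma \ref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $m$ so large that also $2^{-2-\chi}B(c_1m)\ge\Lambda+1$, and take $p_1$ with $p_1^2/2>\Pi(c_1m)$. Apply Lemma \ref{return} with $N=1$. For small $\eps$, every ideal solution starting in $\cK$ reaches a state with $\sigma>c_1m$ and $\su_m\ge\frac12$ before time $t^*$. We can also assume that $|\su_ie^{\chi(\phi_i-\phi_j)}-1|\le\frac1{2\Lambda}$ on $\cK$ for all $i,j$.

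Apply Lemma \ref{transfer} without passenger, with $Z=\cK$. Take $\delta\le\frac1{2\Lambda}$ smaller than the distance of $\{\Phi_{t^*(z)}z:z\in\cK\}$ from $\partial\cK$. Then $\cP$ maps the closed convex set $\cC(\cK)$ into itself. This set contains $(1+\eps p_*\zeta_m-c\,\zeta_0,\,1)$, where the small constant $c$ makes the mean of the first component equal to $1$.

By iteration, every solution starting in $\cC(\cK)$ is global. It is bounded by Lemma \ref{transfer}(i) and the maximum principle for $v$. By Lemma \ref{transfer}(ii), $\|u-1\|_{L^\infty}\le1/\Lambda$ at each return time, and $\sup u\ge\Lambda$ over the following time interval of length $T$. After rescaling, this is \eqref{burst} with $U=h$.

Schauder's theorem gives a fixed point of $\cP$. If $\mu=0$, we apply it in the invariant subset where $\overline{u_0}=1$. By uniqueness, the fixed point generates a solution with the asserted periodicity. Being an image under $\cP$, it satisfies all inequalities in the definition of $\cC(\cK)$ strictly.

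For data close to the fixed point in $\cX$, the solution after one period is close to the periodic one in $C^2(\overline{\Om^h})$ by Lemma \ref{loc}, and hence also with respect to $[\,\cdot\,]$. After normalization of $v$ it therefore lies in $\cC(\cK)$. Such a neighbourhood serves as $\mathcal O$. Finally, $U|\Om|=h|\Om^h|\to0$ as $h\to0$.
\end{proof}

\section{Chaotic solutions}\label{sec:chaos}

Let $\sigma_*$ be the solution of \eqref{ham} with $p^0=p_*$, and let $P$ be its period. There is $P'$ such that $\sigma_*$ is positive in the interior of $I_+:=[P,P+P']$ and negative in the interior of $I_-:=[P+P',2P]$. At the two ends of each of these intervals, $\sigma_*'$ takes the values $p_*$ and $-p_*$.

If $\gamma=\eps^2\omega$, the limit of \eqref{pass} in the slow time $\tau=\eps t$ is
\begin{equation}\label{FU}
y''=-\omega\,G(y-\sigma_*(\tau)).
\end{equation}
For a large integer $\nu$ we put
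\[
N:=\nu^2,\qquad\Sigma:=\tfrac12\nu NP,\qquad\omega:=1/G(\Sigma).
\]
Then $y$ moves almost freely between two oscillating walls near $\pm\Sigma$. For $\iota\in\{-1,1\}$ we define the \emph{$\iota$-coordinates} $(a,b)$ of $(y,y')$ by
\[
\iota y=\Sigma-\nu a,\qquad\iota y'=\nu+b,
\]
and we let $Q:=[P,2P]\times[-p_*,p_*]$.

\begin{lemma}\label{stretch}
There is $c_2>0$ such that for large $\nu$ and both signs $\iota$ there is a continuous function $\ell\colon Q\to\R$ with the following properties.
\begin{enumerate}[(i)]
\item For each of $I_\pm$, we have $\ell<0$ whenever $a$ is one of its end points, and $\ell>4P$ whenever $a$ is the other.
\item Let $y$ solve \eqref{FU} with initial $\iota$-coordinates $(a,b)\in Q$, where $a\in I_\pm$ and $\ell(a,b)\in[P/2,3P]$. Then its $(-\iota)$-coordinates $(\tilde a,\tilde b)$ at time $NP$ satisfy $|\tilde a-\ell(a,b)|<P/4$ and $|\tilde b|<p_*/2$. Moreover, $\pm\sigma_*(\tau)>c_2$ for all $\tau\in[0,NP]$ with $|y'(\tau)|\le1$.
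\end{enumerate}
\end{lemma}
\begin{proof}
All estimates are uniform in $Q$. The function $q:=\iota(y-\sigma_*)$ solves $q''=-\omega G(q)-\iota\sigma_*''$. While $|q|\le\Sigma-\sqrt\nu$, Lemma \ref{B} gives $|y''|\le e^{-\alpha\sqrt\nu}$. So $q$ enters the zone $q\ge\Sigma-\sqrt\nu$ at time $a+O(\nu^{-1/2})$, with
\[
q'=\nu+b-\iota\sigma_*'(a)+O(\nu^{-1/2}).
\]

The quantity $(q'^2+2\omega\Gamma_0(q))^{1/2}$ has derivative at most $\max|\sigma_*''|$ in modulus. Thus it equals $\nu+O(1)$ on $[0,3P]$. By Lemma \ref{B}, this implies $q\le\Sigma+O(\log\nu)$. It also implies $q''\le-\alpha\nu^2/4$ wherever $q>0$ and $|q'|\le\nu/2$. Therefore $q$ leaves the zone after a time $O(\nu^{-1/2})$, and $q'$ is reversed up to an error $O(\nu^{-1/2})$. Defining $b_1$ by $\iota y'(3P)=-(\nu+b_1)$, we obtain
\begin{equation}\label{kick}
b_1=b-2\iota\sigma_*'(a)+O(\nu^{-1/2}).
\end{equation}
Let $\ell:=a-\nu Pb_1$. Since $|b|\le p_*$, (i) follows from \eqref{kick}.

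In the situation of (ii) we have $b_1=O(1/\nu)$. After the reflection,
\[
\iota y(\tau)=\Sigma-(\nu+b_1)(\tau-a)+O(\sqrt\nu)
\]
as long as $\tau\le NP$ and $q\ge-\Sigma+\sqrt\nu$. At $\tau=NP$ the right-hand side is $-\Sigma+\nu\ell+O(\sqrt\nu)$. So the opposite zone is not reached, and $\tilde a=\ell+O(\nu^{-1/2})$, $\tilde b=O(1/\nu)$.

By \eqref{kick}, $|\sigma_*'(a)|\le\frac34p_*$. Conservation of energy in \eqref{ham} then gives $\pm\sigma_*(a)\ge2c_2$ with $c_2>0$ independent of $\nu$. Finally, $|y'|\le1$ is possible only at times $a+O(\nu^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\nu$ as in Lemma \ref{stretch} and add the passenger with $\gamma=\eps^2\omega$. We assign $\iota$-coordinates to a state through the pair $(\phi_*,(\su_*-1)/\eps)$. Let $Z_\iota$ consist of the states whose $\iota$-coordinates lie in $Q$ and whose other components lie in $\cK$. Let $t^*$ be the time from Lemma \ref{return} for $N=\nu^2$.

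In slow time and on bounded sets, \eqref{pass} agrees up to $O(\eps)$ with the first order form of \eqref{FU}, with $\sigma$ in place of $\sigma_*$. Choose $p_1,p_2$ close to $p_*$, then $\eps$ small, and then apply Lemma \ref{transfer} to $Z=Z_1\cup Z_{-1}$ with a small $\delta$. For all data in $\cC(Z)$, the number $\eps t^*$ is then as close to $NP$ as we wish. Likewise, on $[0,t^*]$,
\[
\Big(\log\frac{\mean v0}{\mean vm},\ \log\frac{\mean v0}{\mean v*},\ \frac{\mean u*-1}\eps\Big)(t)\quad\text{is as close as we wish to}\quad(\sigma_*,y,y')(\eps t).
\]
Put $D=D_*$, $D'=D_0$ and $D''=D_m$. Suppose that the coordinates of a datum in $\cC(Z_\iota)$ satisfy the hypothesis of Lemma \ref{stretch}(ii). Then we may assume the following.
\begin{enumerate}[(A)]
\item Its image under $\cP$ satisfies all conditions defining $\cC(Z_{-\iota})$, except possibly $\tilde a\in[P,2P]$, and $|\tilde a-\ell|<P/2$.
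\item We have $\pm X_2>c_2/2$ at all times in $[0,t^*]$ at which $|\mean u*-1|\le\eps/2$.
\end{enumerate}

Call a path in $\cC(Z_\iota)$ an \emph{$\iota$-crossing} if $a$ attains both $P$ and $2P$ along it. Let such a crossing and a sign $\pm$ be given. There is a subpath on which $a$ stays in $I_\pm$ and attains both end points. By Lemma \ref{stretch}(i), it has a subpath on which $\ell$ stays in $[P/2,3P]$ and attains both end points. By (A), $\cP$ maps a further subpath onto a $(-\iota)$-crossing, and (B) holds for all points of this subpath.

To obtain a first crossing, let $a\in[0,3P]$, and let $\varphi_a$ equal $e^{-\Sigma+\nu a}$ in $D_*$ and $1$ elsewhere. For $\vartheta>0$ put $v_a:=(1+\vartheta\cA)^{-1}\varphi_a$. Then
\[
e^{-\Sigma}\le v_a\le1,\qquad[v_a]\le C/\vartheta,\qquad\cE(v_a)\le C/\vartheta .
\]
Testing with $\zeta_i$ shows that $\mean{v_a-\varphi_a}i=O(\sqrt\vartheta+h)$. Let $u_0:=1+\eps p_*\zeta_m+\eps\nu\zeta_*-c\,\zeta_0$, with $c$ such that $\overline{u_0}=1$. Choose $\vartheta$ small, then $L$ large, and then $h$ small. The path $a\mapsto(u_0,v_a/\mean{v_a}0)$ then contains a $1$-crossing.

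Applying the subdivision successively with the signs $\varsigma_0,\varsigma_1,\dots$ produces nested compact parameter intervals. A point in their intersection gives a datum whose $k$-th iterate under $\cP$ lies in $\cC(Z_{(-1)^k})$ and satisfies (B) with the sign $\varsigma_k$. Its solution is global and bounded by Lemma \ref{transfer}(i). At the $k$-th return time, $(-1)^k(\mean u*-1)\ge\eps(\nu-p_*)>\eps$. Rescaling to \eqref{sys} proves the theorem with $U=h$ and $\delta_0=\min\{h\eps/2,c_2/2\}$.
\end{proof}

\appendix
\section{Proof of the approximation theorem (Theorem \ref{approx})}\label{app}

All constants are independent of $h$. For an edge $ij$ we prolong the cylinder by a fixed small length into $D_i$ and $D_j$. We call the prolonged cylinder $\mathcal Z$ and its part in $D_i$ we call $\mathcal Z_i$. Both have measure comparable to $h$. Let $q:=\frac{2n}{n-1}$.

\begin{lemma}\label{sob}
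For $\varphi\in W^{1,2}(\Om^h)$,
\[
\frac1{|\mathcal Z_i|}\int_{\mathcal Z_i}|\varphi-\mean\varphi i|^2\le Ch^{1/n}\cE(\varphi),\qquad
\|\varphi\|_{L^q(\Om^h)}^2\le C\big(\cE(\varphi)+\|\varphi\|_{L^2(\Om^h)}^2\big).
\]
\end{lemma}
\begin{proof}
By the H\"older and Sobolev--Poincar\'e inequalities in $D_i$, the first expression is at most $Ch^{-2/q}\int_{D_i}|\nabla\varphi|^2$. Since $1-2/q=1/n$, the first estimate follows.

The second estimate is standard for the norm over $D_i$. Rescaling the cross-section of $\mathcal Z$ to unit size only decreases the transversal derivatives. Hence
\[
\Big(\frac1{|\mathcal Z|}\int_{\mathcal Z}|\varphi|^q\Big)^{2/q}\le\frac C{|\mathcal Z|}\int_{\mathcal Z}|\nabla\varphi|^2+\frac C{|\mathcal Z_i|}\int_{\mathcal Z_i}\varphi^2\le C\big(\cE(\varphi)+\mean\varphi i^2\big).
\]

Each collar lies in the intersection $\mathcal N$ of $\Om^h$ with a ball of radius $3\varrho$, and $\mathcal N$ is a dilate of a fixed Lipschitz domain. If $c$ is the mean of $\varphi$ over $\mathcal N\cap D_i$, then scaling gives $\|\varphi-c\|_{L^q(\mathcal N)}\le C\varrho^{1/2}\|\nabla\varphi\|_{L^2(\mathcal N)}$. Moreover $|c|\,|\mathcal N|^{1/q}\le C\|\varphi\|_{L^q(D_i)}$. These sets cover $\Om^h$.
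\end{proof}

We also use Lamberton's theorem \cite{Lam} in the following form. Let $\cA\ge0$ be self-adjoint in $L^2$ of a $\sigma$-finite measure space, and let $e^{-t\cA}$ be contractive in every $L^p$, $1\le p\le\infty$. Then for $1<p<\infty$ the solution of $\varphi_t+\cA\varphi=g$, $\varphi(0)=0$, satisfies
\begin{equation}\label{maxreg}
\|\varphi_t\|_{L^p((0,T);L^p)}+\|\cA\varphi\|_{L^p((0,T);L^p)}\le C(p,T)\|g\|_{L^p((0,T);L^p)}.
\end{equation}
The constant can be taken independent of the space and the operator. Otherwise the theorem would fail on the disjoint union of a sequence of such spaces.

\begin{proof}[Proof of Theorem \ref{approx}]
For (e), apply \eqref{maxreg} on $(t-1,t+1)$ to the function that equals $(t'-t+1)v(\cdot,t')$ for $t'\le t$ and $e^{-(t'-t)\cA}v(\cdot,t)$ for $t'\ge t$.

For the other claims it suffices to consider an arbitrary sequence $h\to0$, with data in $\cB_L$ and parameters $\mu\in[0,1]$, and to prove them along a subsequence. We may assume that $\mu$ and the initial means converge. The corresponding network solutions then converge uniformly on $[0,T]$, and $(\su_i,\sv_i)$ now denotes their limit.

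\emph{Step 1: Energy estimates.} Put $\rho:=uv^{-\chi}$ and $\rho_i:=\su_i\sv_i^{-\chi}$. Fix $k_0>L^{1+\chi}$ with $k_0>\rho_i$ on $[0,T]$ for all $i$. Let $T_h\le T$ be maximal such that the solution exists and satisfies $\rho<k_0+1$ on $[0,T_h)$. On this interval $u$, $v$ and $1/v$ are uniformly bounded. By Lemma \ref{loc}, the solution exists beyond $T_h$. We may assume that $T_h\to T_\infty$.

Since $\|\cA e^{-t\cA}v_0\|_{L^{n+2}}$ is nonincreasing, \eqref{maxreg} and $[v_0]\le L$ give
\begin{equation}\label{vt}
\|v_t\|_{L^{n+2}(\Om^h\times(0,T_h))}\le C .
\end{equation}
The first equation reads $(v^\chi\rho)_t=\frac1h\nabla\cdot(v^\chi\nabla\rho)+\mu u(1-u)$. Let $(\varphi,\mathfrak a)$ be one of the pairs $(\pm\rho,v^\chi)$ and $(\pm v,1)$. Testing with $\pm(\varphi-k)_+$, for $k$ in a bounded set, yields
\begin{equation}\label{en}
\frac d{dt}\int_{\Om^h}\mathfrak a(\varphi-k)_+^2+c\,\cE\big((\varphi-k)_+\big)\le C\int_{\{\varphi>k\}}(1+|v_t|).
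\end{equation}
In particular,
\begin{equation}\label{dir}
\int_0^{T_h}\big(\cE(\rho)+\cE(v)\big)\le C .
\end{equation}

\emph{Step 2: From measure to pointwise bounds.} Let $\vartheta>0$ and $[t',t'']\subset[0,T_h]$. We claim that if the measure of $\{\varphi>k\}$ in $\Om^h\times(t',t'')$ tends to zero, then $\varphi\le k+\vartheta$ on $\Om^h\times[t'+\vartheta,t'']$ for small $h$. If $t'=0$ and $\varphi(\cdot,0)\le k$, the bound holds on all of $[0,t'']$.

We use De Giorgi's iteration. Let $k^l=k+\vartheta(1-2^{-l})$ and $t^l=t'+\vartheta(1-2^{-l})$, or $t^l=0$ in the second case. Let $\varphi_l=(\varphi-k^l)_+$, and let $A_l$ be the measure of $\{\varphi_l>0,\ t^l<t<t''\}$. By \eqref{en} with a cut-off in time (none is needed in the second case), by \eqref{vt} and by the boundedness of $\varphi$,
\[
\sup_{(t^{l+1},t'')}\|\varphi_l\|_{L^2}^2+\int_{t^{l+1}}^{t''}\cE(\varphi_l)\le C2^lA_l^{\frac{n+1}{n+2}} .
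\]
We have $\int\varphi_l^{2+2/n}\le\|\varphi_l\|_{L^q}^2\|\varphi_l\|_{L^2}^{2/n}$. Lemma \ref{sob} and Chebyshev's inequality therefore give
\[
A_{l+1}\le C^{l+1}A_l^{\frac{(n+1)^2}{n(n+2)}}.
\]
The exponent exceeds $1$, so $A_l\to0$ as soon as $A_0$ is small. This proves the claim.

\emph{Step 3: The limit in the chambers.} In this and the next step we work on $(0,T')$ with an arbitrary $T'<T_\infty$. Nothing is needed if $T_\infty=0$. We have
\begin{equation}\label{bal}
\begin{aligned}
\frac d{dt}\int u\zeta_i&=-\frac1h\int v^\chi\nabla\rho\cdot\nabla\zeta_i+\mu\int u(1-u)\zeta_i,\\
\frac d{dt}\int v\zeta_i&=-\frac1h\int\nabla v\cdot\nabla\zeta_i-\int uv\zeta_i .
\end{aligned}
\end{equation}
By \eqref{dir}, the right-hand sides are bounded in $L^2(0,T_h)$. The integrals on the left differ from $V_i\mean ui$ and $V_i\mean vi$ by $O(h)$. Along a subsequence, these means therefore converge uniformly to continuous functions $\hat u_i,\hat v_i$. By \eqref{dir} and Poincar\'e's inequality, $u\to\hat u_i$, $v\to\hat v_i$ and $\rho\to\hat\rho_i:=\hat u_i\hat v_i^{-\chi}$ in $L^2(D_i\times(0,T'))$.

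\emph{Step 4: The limit in the channels.} Rescale the cross-section of $\mathcal Z$ to unit size. Normalize the axial variable $x$ so that the channel runs from $x=0$ at $D_i$ to $x=1$ at $D_j$. By \eqref{dir}, $v$ and $\rho$ are bounded in $L^2((0,T');W^{1,2})$ on this fixed cylinder, and their transversal derivatives tend to zero. Hence they have weak limits $\hat v(x,t)$ and $\hat\rho(x,t)$. By Lemma \ref{sob}, for $x<0$ and $x>1$ the convergence is strong, and the limits are the values in the respective chambers.

Let $\tilde v$ be the cross-sectional mean of $v$. Between the collars, $\tilde v_{xx}$ is $h\ell^2$ times the cross-sectional mean of $v_t+uv$. So $\iint\tilde v_{xx}^2\le Ch$ by \eqref{vt}. Since $\tilde v_x$ is bounded in $L^2$, the values of $\tilde v$ at the ends of this part converge to $\hat v_i$ and $\hat v_j$ in $L^2(0,T')$. Thus $v$ converges strongly in $L^2$, and
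\[
\hat v=(1-x)\hat v_i+x\hat v_j\qquad(0\le x\le1).
\]

It follows that $v^\chi\rho_x\rightharpoonup\hat v^\chi\hat\rho_x$. Test the first equation with functions in $C_c^\infty((0,1)\times(0,T'))$. Because the channel has measure $O(h)$, we find that $\hat v^\chi\hat\rho_x$ is independent of $x$. With $s=\log(\hat v_j/\hat v_i)$, this gives
\begin{equation}\label{flux}
-\hat v^\chi\hat\rho_x=\frac{\hat\rho_i-\hat\rho_j}{\int_0^1\hat v^{-\chi}dx}=B(s)\hat u_i-B(-s)\hat u_j .
\end{equation}
The cross-section has measure $hc_{ij}\ell$. So in the limit this channel contributes $-c_{ij}(B(s)\hat u_i-B(-s)\hat u_j)$ and $c_{ij}(\hat v_j-\hat v_i)$ to the two lines of \eqref{bal}. Hence $(\hat u_i,\hat v_i)$ solves \eqref{net}, and by uniqueness it equals $(\su_i,\sv_i)$.

\emph{Step 5: Conclusion.} By the choice of $k_0$, the measure of $\{\rho>k_0\}$ in $\Om^h\times(0,T_h)$ tends to zero. Step 2 gives $\rho\le k_0+\frac12$ on $[0,T_h]$, so that $T_h=T$ for small $h$. Steps 3 and 4 now apply with $T'=T$, and they yield (a) and (b).

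For (c), fix $t\in[1,T]$. On a small time interval around $t$, the measure of $\{\rho>\max_i\rho_i(t)+\delta/3\}$ tends to zero, and Step 2 applies. The same holds for $-\rho$ and $\pm v$. Finitely many such intervals cover $[1,T]$.

For (d), note that $u\rightharpoonup\hat v^\chi\hat\rho$ in the rescaled channel, and that this limit is continuous. By \eqref{flux}, $\hat\rho_j\ge0$ and $\hat v\le2\hat v(\frac12,\cdot)$, its value at $x=\frac12$ is at least
\[
\su_iB(s)\,\hat v(\tfrac12,\cdot)^\chi\int_{1/2}^1\hat v^{-\chi}dx\ge2^{-1-\chi}\su_iB(s).
\]
Since $s=\sw_i-\sw_j$, (d) follows from the lower semicontinuity of the $L^\infty$ norm under weak convergence.
\end{proof}

\end{document}
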